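\documentclass[a4paper,11pt]{amsart}

\usepackage[left=2.3cm,right=2.3cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\Gamma}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sm}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\newtheorem{thm}{Theorem}[section]
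\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exe}[thm]{Example}

\title[Eigenvalues and Jordan blocks for Drinfeld cusp forms]{On the eigenvalues and Jordan blocks of Hecke operators for Drinfeld cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the eigenvalues and the Jordan blocks of the Hecke operator $\T_t$ on Drinfeld cusp forms of a given weight, as the level and the constant field $\F_q$ vary. Integrality and the Ramanujan bound are the only constraints: every matrix whose eigenvalues satisfy them occurs at prime level once $q$ exceeds an explicit bound. We prove a similar result for whole systems of eigenvalues. In particular, in every characteristic and every weight $k\geqslant 3$ one finds the eigenvalue $0$, inseparable eigenvalues, all nonnegative rational slopes, Jordan blocks of any size and simultaneous eigenspaces of arbitrarily large dimension.
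\end{abstract}

\maketitle

\section{Introduction}
For classical cusp forms of weight $k$ and level $N$, the Petersson inner product makes the Hecke operators $T_p$ with $p\nmid N$ diagonalizable, and a newform is determined by its eigenvalues. These eigenvalues are algebraic integers whose conjugates satisfy the Ramanujan bound. Which algebraic integers occur is not known. The corresponding problem for abelian varieties over finite fields is solved by the Honda--Tate theorem, where the evident necessary conditions turn out to be sufficient. We prove a theorem of this kind for Drinfeld cusp forms.

Let $A=\F_q[t]$ and $F=\F_q(t)$, with $q$ a power of a prime $p$, and let $\C_\infty$ be the completed algebraic closure of $F_\infty=\F_q((1/t))$. We write $S^1_k(\G)$, or $S^1_{k,m}(\G)$ when the type $m$ matters, for the space of cusp forms of weight $k\geqslant 2$. The Hecke operator at a monic irreducible $P\in A$ is denoted by $\T_P$. We normalize it as in \cite{H2,dV2}, so that newforms of level $t$ have slope $(k-2)/2$ (see Section \ref{SecHecke}).

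Non diagonalizable Hecke operators in characteristic $2$ were found by B\"ockle and Pink \cite{B1} and by Li and Meemark \cite{LM}. Bandini and Valentino \cite{BV} studied the Atkin operator $U_t$ in level $t$, traced its failure to be diagonalizable to inseparable eigenvalues, and conjectured that it is diagonalizable when $q$ is odd (see also \cite{BV2}). In \cite[Section 6]{BV} they ask whether inseparable eigenvalues exist in odd characteristic, and whether $\T_t$ can have the eigenvalue $0$ at a level prime to $t$. Later work has found much regularity in levels $1$ and $t^r$. Hattori proved a statement of Gouv\^ea--Mazur type \cite{H1} and showed that the finite slopes in level $\G_1(t^r)$ lie in $\frac12\Z\cap[0,k-2]$ \cite{H2}. De Vries proved Ramanujan bounds for traces, with a stronger one in level $1$ \cite{dV1,dV2}. Dalal \cite{D} proved new cases of the decomposition into oldforms and newforms in level $t$, while Dalal and Kumar \cite{DK} showed that it can fail at higher level in weight $2$.

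On the side of existence, B\"ockle \cite{B1,B2} attached a $\tau$-sheaf of rank one and a Hecke character to every cuspidal eigenform, and Goss \cite{Go} asked which such objects arise. The constructions of Petrov \cite{Pet} and Perkins \cite{Pe} give eigenvalues of the form $\chi(P)P^j$, with $\chi$ a Dirichlet character.

\begin{defin}
An element algebraic over $F$ is {\em $k$-admissible} if it is integral over $A$ and all its conjugates in $\C_\infty$ have absolute value at most $|t|^{(k-2)/2}$.
\end{defin}

Equivalently, it is a root of some $X^\delta+h_1X^{\delta-1}+\dots+h_\delta\in A[X]$ with $\deg h_i\leqslant i(k-2)/2$. Taking norms, one sees that this property of an element of $\overline{\F_p(t)}$ does not depend on $q$. Every eigenvalue of $\T_t$ in weight $k$ is $k$-admissible (Proposition \ref{PropNec}). Our main result is a converse, which prescribes the Jordan form as well.

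\begin{thm}\label{ThmMatrix}
Let $k\geqslant 2$ and let $M$ be a $\delta\times\delta$ matrix over $\C_\infty$ whose characteristic polynomial lies in $A[X]$ and has $k$-admissible roots.
\begin{itemize}
\item[{\bf 1.}] If $q\geqslant 20k^2\delta^3$, there are a prime $\fp\neq t$ and $\delta$ linearly independent forms in $S^1_k(\G_1(\fp))$ on whose span $\T_P$ acts by the matrix $P(M)$, for every prime $P\neq\fp$. In particular $\T_t$ acts by $M$.
\item[{\bf 2.}] If $q\geqslant 160k^2\delta^3$ and $kq$ is even, there is a prime $\fp\neq t$ such that $\T_t$ acts by $M$ on a subspace of $\bigoplus_{m\bmod q-1}S^1_{k,m}(\G_0(\fp^2))$.
\end{itemize}
\end{thm}

The parity condition is needed, since the spaces in part 2 vanish when $kq$ is odd.

\begin{cor}\label{CorHT}
For $k\geqslant 2$ and $\lambda\in\overline{\F_p(t)}$ the following are equivalent:
\begin{itemize}
\item $\lambda$ is $k$-admissible;
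\item $\lambda$ is an eigenvalue of $\T_t$ on $S^1_k(\G_1(\fm))$, for some power $q$ of $p$ and some $\fm$ prime to $t$;
\item for every sufficiently large power $q$ of $p$, this happens with $\fm$ prime.
\end{itemize}
\end{cor}

Both questions of \cite{BV} recalled above thus have a positive answer, at higher level and for large $q$. Hattori's restrictions on slopes do not extend to general levels (Corollary \ref{CorList}). Taking $M$ scalar shows that multiplicity one fails at prime level by an arbitrary amount. The forms in part 1 have a nontrivial character, so this is not caused by oldforms.

Our second result concerns the question of Goss. It realizes a large class of Hecke characters, in a prescribed weight, after enlarging the constant field.

\begin{thm}\label{ThmSystem}
Let $k\geqslant 2$ and let $y=\prod_{a=1}^\mu(x-w_a)$, $\mu\geqslant 1$, be a polynomial whose coefficients are $k$-admissible and generate an extension of $F$ of degree $\delta$. If $q\geqslant 20k^2\delta^2$, there are a prime $\fp\neq t$ and a nonzero $\varphi\in S^1_k(\G_1(\fp))$ with
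\[ \T_P\varphi=P(w_1)\cdots P(w_\mu)\,\varphi\qquad\text{for every prime }P\neq\fp\,. \]
\end{thm}

Admissibility is necessary here too when $q>\mu$. Indeed the coefficients of $y$ are then $\F_q$-linear combinations of $1$ and of the eigenvalues $\pm y(c)$ of the operators $\T_{t-c}$. We stress that our method requires $q$ to be large compared with $k$ and $\delta$, and that it says nothing on the conjectures of \cite{BV} in levels $1$ and $t$.

Here is the plan of the paper.

\noindent In Section \ref{SecNotations} we recall the description of cusp forms by harmonic cocycles, and we move the level into the coefficient module.

\noindent In Section \ref{SecBundles} we obtain harmonic cocycles from sections of a vector bundle on a moduli stack. On these cocycles all Hecke operators are computed by extracting one coefficient of a polynomial. This is an algebraic variant of the Hecke operators on half-densities of Braverman--Kazhdan \cite{BK} and Etingof--Frenkel--Kazhdan \cite{EFK}, with the trace map of Frobenius in place of integration.

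\noindent In Sections \ref{SecCartier} and \ref{SecFamily} we attach an eigenform of level $g$ to suitable solutions of
\begin{equation}\label{EqMain}
\cC\bigl(g(x)\,(x-t)^{k-2}\,u(x)\bigr)=y(x)^2\,u(x)\,,
\end{equation}
where $\cC$ is the Cartier operator. Twisted Cartier operators of this shape are familiar from Anderson's trace formula \cite{An}. Our eigenvectors are modelled on the Bethe vectors of the Gaudin model (see \cite{FFR}). The passage from $SL_2$ to $SL_2(\F_q)$ through an auxiliary module and its Frobenius twist goes back to Chastkofsky \cite{Ch} and Jantzen \cite{J}.

\noindent In Section \ref{SecLevel} we regard \eqref{EqMain} as a linear equation for the level. For a good choice of $u$ it can be solved over $\F_q$, and it constrains at most a tenth of the coefficients of $g$. A theorem of Ha \cite{Ha} then gives an irreducible solution, and the main results follow.

\noindent Section \ref{SecEnd} contains the applications to slopes and diagonalizability, and some open problems.

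\section{Setting and notations}\label{SecNotations}
We put $K=\C_\infty$ and $n=k-2$, and we identify ideals of $A$ with their monic generators. Besides the scalar $t\in K$ we use an indeterminate $x$. Elements of $A$, and matrices over $A$, are also viewed as polynomials in $x$ with coefficients in $\F_q$. We set
\[ E_+(a)=\sm1a01\,,\qquad E_-(a)=\sm10a1\,,\qquad \tau=\sm0{-1}10\,,\qquad D_c=\sm100{x-c}\,. \]

\subsection{Hecke operators}\label{SecHecke}
For $\gamma=\sm abcd\in GL_2(F_\infty)$ put $(\varphi|\gamma)(z)=\det\gamma\,(cz+d)^{-k}\varphi(\gamma z)$. Let $\G$ be $\G_1(\fm)$ or $\G_0(\fm)\cap SL_2(A)$. For a prime $P\nmid\fm$ write $\G\sm P001\G=\coprod\gamma_i\G$ and define $\T_P\varphi=\sum\varphi|\gamma_i^{-1}$. For the second group $S^1_k(\G)=\bigoplus_mS^1_{k,m}(\G_0(\fm))$, and
\begin{equation}\label{EqTU}
(\T_P\varphi)(z)=P^{k-1}\varphi(Pz)+(U_P\varphi)(z)\,,\qquad (U_P\varphi)(z)=\frac1P\sum_{\deg b<\deg P}\varphi\Bigl(\frac{z+b}P\Bigr)\,.
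\end{equation}
The operators of \cite{Ge} and of \cite[Section 4]{BV} are $P$ times ours.

\subsection{Harmonic cocycles}
Let $V=Ke_1\oplus Ke_2$. For $z\in K$, let $V(z)$ be $V$ with a polynomial matrix $\gamma(x)$ acting as $\gamma(z)$. For a monic polynomial $g$ put $V(g)=\bigotimes V(\zeta)$, where $\zeta$ runs over the roots of $g$ with multiplicity. More generally, a {\em coefficient module} supported on a finite set $Z\subset K$ is a finite dimensional algebraic representation $W$ of $\prod_{z\in Z}GL_2$. Polynomial matrices whose determinant has no zero in $Z$ act on it by evaluation.

Let $C^{har}(W)$ be the space of $W$-valued functions $\bc$ on the oriented edges of the Bruhat--Tits tree of $GL_2(F_\infty)$ which are antisymmetric, harmonic and $SL_2(A)$-equivariant. We put
\[ (\T_P\bc)(\varepsilon)=\sum_\gamma\gamma\,\bc(\gamma^{-1}\varepsilon)\,, \]
where $\gamma$ runs over the matrices over $A$ of determinant $P$, modulo $SL_2(A)$ on the right. This is defined if $P$ has no root in $Z$, and for every $P$ if $W$ is a submodule of a tensor product of modules $V(z)$. We use the same definitions when $W$ is tensored with a representation of $GL_2(A/\fm)$ and $P\nmid\fm$.

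Let $B\subset SL_2$ be the upper triangular subgroup. Let $\varepsilon_0$ be the standard edge, whose stabilizer in $SL_2(A)$ is $B(\F_q)$.

\begin{lem}\label{LemEval}
Evaluation at $\varepsilon_0$ identifies $C^{har}(W)$ with the space of $b\in W^{B(\F_q)}$ such that $\sum_{\gamma\in SL_2(\F_q)/B(\F_q)}\gamma b=0$. The value of a cocycle at any edge is obtained from $b$ by an element of $\Z[SL_2(A)]$ depending only on the edge. The functor $C^{har}$ is exact.
\end{lem}

\begin{proof}
A fundamental domain for $SL_2(A)$ is a half line with edges $\varepsilon_0,\varepsilon_1,\dots$ \cite[II.1.6]{S}. Harmonicity at its origin is the condition in the statement. The stabilizer of the vertex between $\varepsilon_{i-1}$ and $\varepsilon_i$ fixes $\varepsilon_i$ and permutes the other $q$ edges transitively. So harmonicity there just defines $\bc(\varepsilon_i)$ as a sum of translates of $\bc(\varepsilon_{i-1})$. Finally, the space in the statement is $(\mathrm{St}\otimes W)^{SL_2(\F_q)}$, where the Steinberg module $\mathrm{St}=\ker(K[\P^1(\F_q)]\to K)$ is projective.
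\end{proof}

\subsection{Cusp forms and harmonic cocycles}
Let $V_n\subset V(t)^{\otimes n}$ be the module of symmetric tensors. Teitelbaum's residue map sends $\varphi$ to $\varepsilon\mapsto\mathrm{Res}_\varepsilon\,\varphi(z)(ze_1+e_2)^{\otimes n}dz$. For a congruence subgroup $\G\subset SL_2(A)$, it is an isomorphism from $S^1_k(\G)$ onto the $\G$-equivariant harmonic cocycles with values in $V_n$, and these have finite support modulo $\G$ \cite[Theorems 16 and 3]{T}. It sends $\varphi|\gamma^{-1}$ to $\varepsilon\mapsto\gamma\bc(\gamma^{-1}\varepsilon)$.

Let $\Delta\subset G=GL_2(A/\fm)$ be a subgroup on which the determinant is surjective, and let $\G$ be its preimage in $SL_2(A)$. Frobenius reciprocity gives
\begin{equation}\label{EqShapiro}
C^{har}(V_n\otimes\Ind_\Delta^G1)\simeq S^1_k(\G)\,,
\end{equation}
where on the right $\T_P$ is computed with representatives whose reduction lies in $\Delta$. For $\Delta=\sm**01$ we recover $\G_1(\fm)$ with its Hecke operators.

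\begin{lem}\label{LemLevel}
Let $g\in A$ be monic and squarefree of degree $N$, and put $C=C^{har}(V_n\otimes V(g))$.
\begin{itemize}
\item[{\bf 1.}] There is an injection $C\to S^1_k(\G_1(g))$ commuting with $\T_P$ for all $P\nmid g$.
\item[{\bf 2.}] Assume that $g$ is irreducible, $g(0)=(-1)^N$ and $qN$ is even. Then, for a suitable sign, $(C,\pm\T_t)$ is a subquotient of $(\bigoplus_mS^1_{k,m}(\G_0(g^2)),\T_t)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $G=GL_2(A/g)$, let $B'$ be its upper triangular subgroup, and put $\psi(d)=\prod_\zeta d(\zeta)$, the product over the roots of $g$. The coordinate along $e_2^{\otimes N}$ transforms under $\sm ab0d$ by $\psi(d)$, so it defines a map $V(g)\to\Ind_{B'}^G\psi(d)$. Evaluated at $E_-(a)$, the images of the standard basis vectors are the functions $a\mapsto\prod_{\zeta\in I}a(\zeta)$ on $A/g$, where $I$ runs over the sets of roots. For irreducible $g$ they are distinct monomials of degree $<q^N$ on $\F_{q^N}$, hence independent. The general case follows by the Chinese remainder theorem. So the map is injective, and \eqref{EqShapiro} gives part 1.

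In part 2, $\psi(d)=d^{1+q+\dots+q^{N-1}}$ equals $\chi(d)^{-2}$ for some character $\chi$, because $qN$ is even. Since $\psi(t)=1$, we have $\chi(t)=\pm1$. Twisting $V(g)$ by $\chi\circ\det$ leaves $C$ unchanged and multiplies $\T_t$ by $\chi(t)$. The twist embeds in $\Ind_{B'}^G\chi(a/d)$. Let $\Delta$ be the diagonal torus. Filtering the functions on $B'/\Delta=A/g$ by degree shows that $\chi(a/d)$ is a subquotient of $\Ind_\Delta^{B'}1$. Hence the twist is a subquotient of $\Ind_\Delta^G1$. We conclude by exactness, \eqref{EqShapiro} and conjugation by $\sm g001$.
\end{proof}

The necessary conditions are well known (compare \cite{dV1}). We include the short argument.

\begin{prop}\label{PropNec}
If $t\nmid\fm$, every eigenvalue of $\T_t$ on $S^1_k(\G_1(\fm))$ is $k$-admissible.
\end{prop}

\begin{proof}
The conditions of Lemma \ref{LemEval} are defined over $\F_q$. So the cocycles in \eqref{EqShapiro} with coordinates in $A$ form a $\T_t$-stable $A$-structure, and the characteristic polynomial lies in $A[X]$. For a $V_n$-valued cocycle put $\|\bc\|=\max_\gamma|\det\gamma|^{n/2}|\gamma^{-1}\bc(\gamma\varepsilon_0)|$, with $\gamma\in GL_2(F_\infty)$ and the maximum norm on $V_n$. The quantity being maximized depends only on the $\G_1(\fm)$-orbit of $\gamma\varepsilon_0$, so $\|\bc\|$ is finite. Each summand of $\T_t\bc$ has norm $|t|^{n/2}\|\bc\|$, and the norm is ultrametric.
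\end{proof}

\section{Hecke operators and vector bundles}\label{SecBundles}
Let $W$ be a coefficient module supported on $Z$. The algebraic group $SL_2$ acts on it through constant matrices.

\begin{defin}
A vector $\beta\in W$ is {\em regular} if
\begin{itemize}
\item[{\bf R1.}] there is an $SL_2$-equivariant map $\Sym^{q-1}V\to W$ sending $e_1^{q-1}$ to $\beta$;
\item[{\bf R2.}] the polynomial map $a\mapsto E_-(ax)\tau\beta$ has degree at most $q-1$.
\end{itemize}
\end{defin}

Conjugating by $\tau$, we may replace the map in R2 by $a\mapsto E_+(ax)\beta$. This section is devoted to the proof of the following criterion.

\begin{thm}\label{ThmCriterion}
A regular vector $\beta$ is the value at $\varepsilon_0$ of a cocycle $\bc\in C^{har}(W)$. Let $P$ be a prime with no root in $Z$. Assume that, for every root $c$ of $P$, there is $\lambda(c)\in K$ such that
\begin{equation}\label{EqEigen}
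\text{the coefficient of $a^{q-1}$ in $E_-(a)D_c\,\beta$ is $\lambda(c)\,\tau\beta$.}
\end{equation}
Then $\T_P\bc=\prod_{P(c)=0}\lambda(c)\cdot\bc$.
\end{thm}

\subsection{The section attached to a regular vector}
Consider chains $\cE=(\cE_i)_{i\in\Z}$ of vector bundles of rank $2$ on the projective line with coordinate $x$, such that
\[ \cE_i\subset\cE_{i+1}\,,\qquad \cE_{i+2}=\cE_i(\infty)\,,\qquad \deg\cE_i=i-2\,, \]
together with a trivialization of $\det\cE_2$. They are classified by the stack $\cB$ over $\F_q$ of $SL_2$-bundles with a line in the fibre at $\infty$, which is smooth and connected. The $\cE_i$ have the same fibre $\cE|_z$ at every $z\in K$, so $W$ defines a vector bundle $\cW$ on $\cB_K$. We also have the line bundle
\[ \cL=\bigl(\det R\G(\cE_0)\otimes\det R\G(\cE_1)\bigr)^{-1}. \]
If the odd members of a chain are fixed, the even ones vary in a projective line, and vice versa. On such a line $\cW$ is constant and $\cL$ has degree $1$, since it is isomorphic to $\cE_1/\cE_0$, respectively to $\cE_2/\cE_1$.

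Let $\cE^0$ be the chain with $\cE^0_2=\cO e_1\oplus\cO e_2$ and $\cE^0_1=\cO e_1\oplus\cO(-\infty)e_2$. The chains isomorphic to $\cE^0$ form a dense open substack. The automorphism group of $\cE^0$ is $B$, and the fibre of $\cL$ there is dual to the line of $e_1$. By R1, $\beta$ therefore defines a section $\bs$ of $\cW\otimes\cL^{q-1}$ on this open substack. Let $\gamma$ be a polynomial matrix invertible on $Z$. At the chain $\gamma\cE^0$, inside $K(x)^2$, the section takes the value $\gamma\beta$, if $\cL$ is trivialized by transport from $\cE^0$.

We claim that $\bs$ extends to $\cB_K$. The locus where $\cE_1\simeq\cO(i)\oplus\cO(-1-i)$, $i\geqslant0$, has codimension $2i$. By smoothness it suffices to extend $\bs$ over the locus $i=0$. A smooth atlas for this locus is the projective line of chains with $\cE_1=\cE^0_1$. All its points but one are the $E_+(ax)\cE^0$, and there $\bs$ is the polynomial $E_+(ax)\beta$ in $a$. As $\cL^{q-1}$ has degree $q-1$, condition R2 says that $\bs$ has no pole at the remaining point.

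\subsection{The cocycle}
An edge $\varepsilon$ of the tree is a periodic chain of lattices in $F_\infty^2$. Gluing it to an $A$-lattice $\Lambda\subset A^2$ gives a point $\cE(\Lambda,\varepsilon)\in\cB(\F_q)$, where the determinant is trivialized by the monic generator of $\det\Lambda$. The $(q-1)$-th power of a line over $\F_q$ has a canonical generator. So the value of $\bs$ at this point is an element of $W$, provided that $\det\Lambda$ has no zero in $Z$. Put
\[ \bc(\varepsilon)=\pm\,\bs(\cE(A^2,\varepsilon))\,, \]
with the sign $+$ when the origins of $\varepsilon$ and $\varepsilon_0$ are at even distance. Then $\bc$ is antisymmetric and $SL_2(A)$-equivariant, and $\bc(\varepsilon_0)=\beta$. It is harmonic because a binary form of degree $q-1$ has sum zero over $\P^1(\F_q)$. Moreover
\begin{equation}\label{EqSumLattices}
(\T_P\bc)(\varepsilon_0)=(-1)^{\deg P}\sum_{A^2/\Lambda\simeq A/P}\bs(\cE(\Lambda,\varepsilon_0))\,.
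\end{equation}

\subsection{Hecke operators at geometric points}
In the rest of this section, a {\em constant} is a nonzero scalar which does not depend on $W$ or $\beta$.

Let $c\in K\setminus Z$. Let $\pi:\mathcal H\to\cB_K$ be the projective bundle of rank one quotients $\cE|_c\to\cQ$. We define $\pi':\mathcal H\to\cB_K$ by $\cE'_i=\ker(\cE_{i+1}\to\cQ)$, multiplying the trivialization of the determinant by $x-c$. We have $\det R\G(\cE'_i)=\det R\G(\cE_{i+1})\otimes\cQ^{-1}$. Also $\det R\G(\cE_2)\simeq\det R\G(\cE_0)$, since $\det\cE_2$ is trivialized. Hence
\[ \pi'^*\cL\simeq\pi^*\cL\otimes\cQ^2\,,\qquad \pi'^*\cW=\pi^*\cW\,. \]
Thus $\pi'^*\bs$ is a section of $\cW\otimes\cL^{q-1}\otimes\Sym^{2q-2}(\cE|_c)$ on $\cB_K$. The coefficient of $(e_1e_2)^{q-1}$ is an $SL_2$-invariant linear form on $\Sym^{2q-2}V$, since its kernel is the part of degree $2q-2$ of the invariant ideal $(e_1^q,e_2^q)$. Applying it, we obtain a linear operator $Q_c$ on the global sections of $\cW\otimes\cL^{q-1}$.

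We evaluate $Q_c\bs$ at $\tau\cE^0$. With one exception, the modifications of this chain at $c$ are the $E_-(a)D_c\,\cE^0$, and in the corresponding quotient $e_1=-ae_2$. So, up to a constant, the value is the coefficient of $a^{q-1}$ in $E_-(a)D_c\beta$. A global section is determined by its value at $\tau\cE^0$, and the value of $\bs$ there is $\tau\beta$. Therefore \eqref{EqEigen} implies that $Q_c\bs$ is a constant times $\lambda(c)\bs$.

\subsection{Proof of Theorem \ref{ThmCriterion}}
Let $c_i=c_0^{q^i}$, $0\leqslant i<r$, be the roots of $P$. The lattices in \eqref{EqSumLattices} are the $\F_q$-points of the Weil restriction $Y$ of $\P^1$ from $A/P$ to $\F_q$, which maps to $\cB$. Over $K$, $Y$ is the space $(\P^1)^r$ of successive modifications of $\cE^0$ at the $c_i$, and $\cL$ pulls back to $\cO(2,\dots,2)$. So $\bs$ pulls back to a $W$-valued polynomial $S$, homogeneous of degree $2q-2$ in each of $r$ pairs of variables $(a_i,b_i)$. By construction, the coefficient of $\prod(a_ib_i)^{q-1}$ in $S$ is a constant times $(Q_{c_0}\cdots Q_{c_{r-1}}\bs)(\cE^0)$.

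Both line bundles are defined on $Y$ over $\F_q$, and an isomorphism between them is unique up to a scalar. So, up to a constant, \eqref{EqSumLattices} is the sum of the values of $S$ at $(a_i,b_i)=(a^{q^i},b^{q^i})$, over all $a,b\in\F_{q^r}$. A monomial of $S$ becomes $a^jb^{2(q^r-1)-j}$, with $j=\sum j_iq^i$ and $0\leqslant j_i\leqslant 2q-2$. Its sum is nonzero exactly when $j=q^r-1$. Reducing modulo $q$ repeatedly, we see that this means $j_i=q-1$ for all $i$. Together with Lemma \ref{LemEval}, this proves that
\[ \T_P\bc=\kappa_P\prod_i\lambda(c_i)\cdot\bc \]
for a constant $\kappa_P$. To compute it take $W=\Sym^{q-1}V(t)\simeq V_{q-1}$ and $\beta=e_1^{q-1}$. This vector is regular and satisfies \eqref{EqEigen} with $\lambda=1$. The space $C^{har}(W)=S^1_{q+1}(SL_2(A))$ is spanned by Gekeler's form $h$, which in our normalization has all eigenvalues equal to $1$ \cite[Corollary 7.6]{Ge}. Hence $\kappa_P=1$. \qed

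\section{The Cartier operator and regular vectors}\label{SecCartier}
The Cartier operator is the $K$-linear map $\cC(\sum a_ix^i)=\sum a_{qi+q-1}x^i$. It satisfies $\cC(\theta(x^q)H)=\theta\,\cC(H)$ for all polynomials $\theta$ and $H$. Moreover $\cC(H)(s^q)$ is the coefficient of $(x-s)^{q-1}$ in the expansion of $H$ at $s$.

\subsection{A quadratic identity}
Let $H=\prod_i(x-z_i)$ have degree $qd+q-1$, with repeated roots allowed. Then $v=\cC(H)$ is monic of degree $d$. We identify $V(H)$ with the commutative algebra $\cR=K[f_i]_i/(f_i^2)$, sending $e_1,e_2$ in the $i$-th factor to $1,f_i$. Then $E_-(a(x))$ acts as multiplication by $\prod(1+a(z_i)f_i)$, and $D_c$ acts as the algebra endomorphism $f_i\mapsto(z_i-c)f_i$. For a set $I$ of indices put $f_I=\prod_{i\in I}f_i$ and $H_I=\prod_{i\in I}(x-z_i)$. Define
\[ f^{(r)}=\sum_{|I|=r}f_I\,,\qquad \Phi_r=\sum_{|I|=r}f_I\,\frac H{H_I}\in\cR[x]\,,\qquad \Psi_r=\cC(\Phi_{qr})\,. \]
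We have $\Psi_0=v$, and $\Psi_r$ is $f^{(qr)}x^{d-r}$ plus terms of lower degree.

\begin{lem}\label{LemQuad}
For every $r\geqslant0$,
\[ \Psi_r(x)\Psi_1(x')\equiv v(x)\Psi_{r+1}(x')+r\,\Psi_{r+1}(x)v(x')\pmod{(x'-x)^2}\,. \]
\end{lem}

\begin{proof}
The difference of the two sides is obtained by applying $\cC$ in both variables to
\[ \Phi_{qr}(x)\Phi_q(x')-H(x)\Phi_{q(r+1)}(x')-r\,\Phi_{q(r+1)}(x)H(x')\,. \]
Fix $J$ with $|J|=q(r+1)$ and write $G=H_J$, $R=H/G$ and $\Delta=x'-x$. The coefficient of $f_J$ in this expression is $R(x)R(x')\,\Sigma$, where
\[ \Sigma=\sum_{I\subset J,\ |I|=q}H_I(x)H_{J\setminus I}(x')-G(x)-rG(x')\,. \]
Let $G^{[i]}$ be the Hasse derivatives of $G$, so that $G(x')=\sum_iG^{[i]}(x)\Delta^i$. Expand each factor $x'-z_j$ as $(x-z_j)+\Delta$. If $\Delta$ is chosen in $i$ given factors, then $I$ can be any set of $q$ of the remaining indices. So the sum over $I$ equals $\sum_i\binom{q(r+1)-i}qG^{[i]}(x)\Delta^i$. By Lucas's theorem the binomial coefficient is $r+1-\lceil i/q\rceil$ modulo $p$. Hence, modulo $\Delta^{2q}$,
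\[ \Sigma=\sum_{i\geqslant1}\bigl(1-\lceil i/q\rceil\bigr)G^{[i]}(x)\Delta^i\equiv-\Delta^q\sum_{0<i<q}G^{[q+i]}(x)\Delta^i\equiv-\Delta^q\bigl(G^{[q]}(x')-G^{[q]}(x)\bigr)\,. \]
Applying $\cC$ in both variables turns each factor $\Delta^q=x'^q-x^q$ into a factor $\Delta$. It also sends $R(x)R(x')(G^{[q]}(x')-G^{[q]}(x))$ to a polynomial which vanishes for $x=x'$. The lemma follows.
\end{proof}

\subsection{Construction of the vector}
From now on assume that
\[ \cC(H)=y^2u\,,\qquad y=\prod_{a=1}^\mu(x-w_a)\,,\qquad u=\prod_{j=1}^\ell(x-\xi_j)\,, \]
with $uy$ separable. We define the following elements of $\cR$:
\[ b=\prod_a\Psi_1(w_a)\,,\qquad \eta_j=\Psi_1(\xi_j)/v'(\xi_j)\,. \]

\begin{lem}\label{LemFactor}
We have $\eta_j^2\,b=0$ for all $j$. For all $a\in K$,
\begin{equation}\label{EqFactor}
\prod_i(1+af_i)\cdot b=\Bigl(\sum_{i<q}a^if^{(i)}\Bigr)\prod_j(1+a^q\eta_j)\cdot b\,.
\end{equation}
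\end{lem}

\begin{proof}
Taking $x'=w_a$ in Lemma \ref{LemQuad} shows that $\Psi_r(x)\Psi_1(w_a)$ is divisible by $(x-w_a)^2$. We now work over $\cR/\mathrm{Ann}(b)$, where every $\Psi_r$ is therefore divisible by $y^2$. For $r\geqslant1$, the rational function $\Theta_r=\Psi_r/v$ vanishes at $\infty$ and has at most simple poles, all at the $\xi_j$. In particular $\Theta_1=\sum_j\eta_j/(x-\xi_j)$. Divide the congruence of Lemma \ref{LemQuad} by $v(x)v(x')$, differentiate in $x'$ and set $x'=x$. We get
\[ \Theta_{r+1}'=\Theta_r\,\Theta_1'\,. \]
For $r=1$ the left hand side has no triple pole, so $\eta_j^2=0$. It follows that the elementary symmetric functions of the $\eta_j/(x-\xi_j)$ satisfy the same differential equations. A rational function with zero derivative and at most simple poles, which vanishes at $\infty$, is zero. By induction, $\Theta_r$ is the $r$-th of these symmetric functions. Comparing coefficients of $x^{-r}$ at $\infty$, we find that $f^{(qr)}$ is the $r$-th elementary symmetric function of the $\eta_j$. Finally $f^{(i)}f^{(j)}=\binom{i+j}if^{(i+j)}$, so Lucas's theorem gives
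\[ \prod_i(1+af_i)=\Bigl(\sum_{i<q}a^if^{(i)}\Bigr)\Bigl(\sum_ra^{qr}f^{(qr)}\Bigr)\,. \qedhere \]
\end{proof}

Let $\cR'=K[f'_j]_j/(f_j'^2)$ be the tensor product of $\ell$ copies of $V$, where $\gamma(x)$ acts on the $j$-th copy by the matrix $\gamma(\xi_j^{1/q})$ with all entries raised to the $q$-th power. Thus $E_-(a)$ and $E_-(ax)$ multiply by $\prod(1+a^qf'_j)$ and $\prod(1+a^q\xi_jf'_j)$, and $D_c$ sends $f'_j$ to $(\xi_j-c^q)f'_j$. Matrices over $\F_q[x]$ act on $\cR'$ exactly as they do on $V(u)$. Consider the coefficient module $W=\mathrm{Hom}_K(\cR',\cR)$ and the vector
\[ \beta\in W\,,\qquad \beta(f'_J)=b\prod_{j\in J}\eta_j\,. \]

\begin{prop}\label{PropBeta}
If $y(0)\neq0$, then $\beta$ is regular. It satisfies \eqref{EqEigen} with $\lambda(c)=\prod_a(w_a-c^q)$, for all $c$ different from the $z_i$ and the $\xi_j^{1/q}$.
\end{prop}

\begin{proof}
By Lemma \ref{LemFactor}, $\beta$ turns multiplication by $f'_j$ into multiplication by $\eta_j$. So \eqref{EqFactor} says that, in $W$,
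\[ E_-(a)\beta=\sum_{i<q}a^if^{(i)}\beta\,. \]
Consider the linear map $\Sym^{q-1}V\to W$ with $e_1^{q-1-i}e_2^i\mapsto(-1)^if^{(i)}\beta$. It sends the vectors $E_-(a)e_1^{q-1}$, which span the source, to the $E_-(a)\beta$. So it commutes with all $E_-(a)$. It also commutes with the diagonal torus of $SL_2$: since $\beta(f'_J)$ is homogeneous of degree $q(\mu+|J|)$, the weight of $\beta$ is $\deg H-2q\mu-q\ell=q-1$. A map of algebraic $SL_2$-modules which commutes with a Borel subgroup is $SL_2$-equivariant, because the flag variety is complete. This proves R1 and shows that $\tau\beta=f^{(q-1)}\beta$.

Let $\mathfrak a\subset\cR$ be the ideal generated by $f^{(1)},\dots,f^{(q-1)}$. By Lucas's theorem, $f^{(q-1)}\mathfrak a=0$. We have $\sum_rs^r\Phi_r=\prod_i(x-z_i+sf_i)$ and
\[ x-z_i+s(z_i-c)f_i=\bigl(x-z_i+s(x-c)f_i\bigr)(1-sf_i)\,. \]
Hence $D_c\Phi_q\equiv(x^q-c^q)\Phi_q-f^{(q)}H$ and $D_c\Psi_1\equiv(x-c^q)\Psi_1-f^{(q)}v$ modulo $\mathfrak a$. Evaluating at the roots of $v$, we obtain
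\begin{equation}\label{EqD}
D_cb\equiv\lambda(c)\,b\,,\qquad D_c\eta_j\equiv(\xi_j-c^q)\,\eta_j\pmod{\mathfrak a}
\end{equation}
for every $c\in K$. Apply $D_0$ to \eqref{EqFactor}, multiply by $f^{(q-1)}$ and divide by $\lambda(0)\neq0$. The result is
\[ \prod_i(1+az_if_i)\cdot f^{(q-1)}b=\Bigl(\sum_{i<q}a^iD_0f^{(i)}\Bigr)\prod_j(1+a^q\xi_j\eta_j)\cdot f^{(q-1)}b\,. \]
So $E_-(ax)\tau\beta=\bigl(\sum_{i<q}a^iD_0f^{(i)}\bigr)\tau\beta$, which proves R2.

Finally, \eqref{EqD} shows that the vector $D_c\beta=D_c\circ\beta\circ D_c^{-1}$ is congruent to $\lambda(c)\beta$ modulo $\mathfrak a$. The action of $E_-(a)$ on $\cR'$ involves only $a^q$. So the coefficient of $a^{q-1}$ in $E_-(a)D_c\beta$ is $f^{(q-1)}D_c\beta=\lambda(c)\tau\beta$.
\end{proof}

\section{A family of eigenforms}\label{SecFamily}

\subsection{The parameter space}
Fix $\mu\geqslant1$ and $\ell\geqslant0$, and put
\[ \nu=n+\ell\,,\qquad d=2\mu+\ell\,,\qquad N=qd+q-1-\nu\,. \]
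We assume that $\nu\leqslant q-2$. Write a polynomial $g$ as $\sum_{i=0}^{q-1}x^{q-1-i}g_i(x^q)$. It is monic of degree $N$ if and only if
\begin{equation}\label{EqShape}
g_\nu\text{ is monic of degree }d\,,\qquad \deg g_i<d\ \text{ for }i<\nu\,,\qquad \deg g_i\leqslant d\ \text{ for }i>\nu\,.
\end{equation}
For $R=\sum R_ix^i$ of degree less than $q$ we have
\begin{equation}\label{EqLinear}
\cC(gR)=\sum_iR_i\,g_i\,.
\end{equation}
Let $\cP$ be the $K$-scheme of triples $(g,u,y)$ of monic polynomials of degrees $N,\ell,\mu$ satisfying \eqref{EqMain}. By \eqref{EqLinear} the equation just expresses $g_\nu$ in terms of the other data, so $\cP$ is an affine space. Let $\widetilde\cP$ classify the points of $\cP$ with $g$ and $uy$ separable, together with orderings of the roots of $g$, $u$ and $y$. It is \'etale over $\cP$, hence reduced. It is not empty: $u$, $y$ and the constant term of $g$ are free, and $g'\neq0$ generically because $g_{q-2}\neq0$.

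At a point of $\widetilde\cP$ we apply Section \ref{SecCartier} to $H=(x-t)^ngu$. We obtain
\[ \beta:\cR'\longrightarrow V(t)^{\otimes n}\otimes V(g)\otimes V(u)\,. \]
We identify $\cR'$ with $V(u)$ and let $\bb$ be the partial trace of $\beta$ over this factor. The construction is symmetric in the $n$ copies of $V(t)$, so $\bb\in V_n\otimes V(g)$. The coordinates of $\bb$ are regular functions on $\widetilde\cP$, since the only denominators are the $v'(\xi_j)$.

By Lemma \ref{LemEval}, $C^{har}(V_n\otimes V(g))$ is a subspace $C$ of $V_n\otimes V^{\otimes N}$ which does not depend on $g$. The matrix of $\T_P$ on $C$ is polynomial in the roots of $g$.

\begin{prop}\label{PropFamily}
On the scheme $\widetilde\cP$ we have $\bb\in C$ and $\T_P\bb=\prod_aP(w_a)\cdot\bb$ for every prime $P$. If $J$ is a set of $q\mu$ roots of $g$, the coefficient of $f_J$ in $\bb$ is
\begin{equation}\label{EqCoeff}
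\sum_{J=I_1\sqcup\dots\sqcup I_\mu,\ |I_a|=q}\ \prod_a\cC(H/H_{I_a})(w_a)\,.
\end{equation}
\end{prop}

\begin{proof}
Fix $P$. As $\widetilde\cP$ is reduced, it suffices to check the first assertions at the $K$-points of a dense open set. So we may assume that $y(0)\neq0$ and that $P$ is prime to $gu$. By Proposition \ref{PropBeta} and Theorem \ref{ThmCriterion}, $\beta$ defines a cocycle with eigenvalue $\prod_{P(c)=0}\prod_a(w_a-c^q)=\prod_aP(w_a)$. The partial trace commutes with matrices over $A$, so the same holds for $\bb$.

The contribution of $f'_I$ to the trace is homogeneous of degree $q\mu+(q-1)|I|$. So the coefficient of $f_J$ in $\bb$ equals its coefficient in $\beta(1)=b$, which is \eqref{EqCoeff}.
\end{proof}

\subsection{Nonvanishing}
For $\mu=1$ the polynomial $u$ can be read off from $\bb$.

\begin{lem}\label{LemIndep}
Let $\mu=1$, and let $(g,u_j,x-w)$ be $K$-points of $\widetilde\cP$ with the same $w$ and the same ordered roots of $g$. If the $u_j$ are linearly independent, so are the corresponding vectors $\bb_j$.
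\end{lem}

\begin{proof}
Suppose $\sum c_j\bb_j=0$ and put $R=(x-t)^n\sum c_ju_j$. By \eqref{EqCoeff}, $\cC(RG)(w)=0$ for every monic divisor $G$ of $g$ of degree $N-q$. By Lagrange interpolation these divisors span all polynomials of degree at most $N-q$, and $N-q\geqslant q$. So we may take $G=x^{q-1-i}$, which gives $R_i=0$ for all $i$.
\end{proof}

\begin{exe}
{\em Let $2\leqslant k\leqslant q$ with $p\nmid k-1$. Then $(x^{3q+1-k}-1,\,1,\,x)$ gives a point of $\widetilde\cP$. By Lemmas \ref{LemIndep} and \ref{LemLevel}, the space $S^1_k(\G_1(t^{3q+1-k}-1))$ contains a form $\varphi\neq0$ with $\T_P\varphi=P(0)\varphi$ for all $P$ prime to the level. In particular $\T_t\varphi=0$.}
\end{exe}

For general $\mu$ we prove nonvanishing at one point and then specialize.

\begin{prop}\label{PropAll}
Assume $\nu\leqslant q-3$. For every $(g,u,y)\in\cP(K)$ there is a nonzero $\bc\in C^{har}(V_n\otimes V(g))$ with $\T_P\bc=\prod_aP(w_a)\cdot\bc$ for all $P$.
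\end{prop}

\begin{proof}
Let $\cP'\to\cP$ be the finite cover given by orderings of the roots of $g$. The eigenvalue equations define a closed subset of $\cP'\times\P(C)$, so the points for which the conclusion holds form a closed subset of $\cP$. The points where at least one of the sums \eqref{EqCoeff} is nonzero form an open subset. Since $\cP$ is irreducible, by Proposition \ref{PropFamily} it suffices to show that this open subset is not empty. We exhibit a point over an algebraic closure of $K((\epsilon))$.

Choose distinct $s_1,\dots,s_\mu\in K\setminus\{0,t\}$ and put $w_a=s_a^q$. Let $\theta$ be the polynomial of degree less than $\mu$ with $\theta(w_a)=s_a$. Take
\[ u=x^\ell\,,\qquad g=x^{q\ell+q-1-\nu}\,y(x^q)^2+\epsilon^{2q-1}\bigl(x-\theta(x^q)\bigr)\,. \]
The second summand only affects $g_{q-2}$ and $g_{q-1}$, so this is a point of $\cP$ by \eqref{EqLinear}. We have $\epsilon^{-2q}g(s_a+\epsilon\rho)\equiv\kappa_a\rho^{2q}+\rho$ modulo $\epsilon$, with $\kappa_a\in K^*$, and this polynomial in $\rho$ is separable. Hence the roots of $H$ which reduce to $s_a$ form a set $Z_a$ of $2q$ elements $s_a+\epsilon\rho+O(\epsilon^2)$, with distinct $\rho\in K$. Choose $I^0_a\subset Z_a$ with $q$ elements such that the $\rho$ belonging to $Z_a\setminus I^0_a$ have nonzero sum.

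Let $I$ be a set of $q$ roots, of which $i$ lie in $Z_a$. Then $H/H_I$ has $2q-i$ roots in $Z_a$. So its coefficient of $(x-s_a)^{q-1}$, which is $\cC(H/H_I)(w_a)$, has $\epsilon$-adic valuation at least $q+1-i$. For $I=I^0_a$ the valuation is exactly $1$. Now take $J=\bigcup_aI^0_a$ in \eqref{EqCoeff}. The term with $I_a=I^0_a$ for all $a$ has valuation $\mu$, and all other terms have larger valuation. So the sum is not zero.
\end{proof}

\section{Choice of the level and proof of the main theorems}\label{SecLevel}
We treat two cases together.
\begin{itemize}
\item[(I)] $\cO=A[X]/(h)$ and $y=x-X$, where $h$ is the characteristic polynomial of the matrix $M$ of Theorem \ref{ThmMatrix}.
\item[(II)] $y$ is as in Theorem \ref{ThmSystem}, and $\cO$ is the integral closure of $A$ in the field generated by its coefficients.
\end{itemize}
In both cases $y\in\cO[x]$ and $\cO$ has rank $\delta$ over $A$. Admissibility is used only in the next lemma.

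\begin{lem}\label{LemU}
There is an $\F_q$-subspace $U\subset\cO$, containing $1$ and of dimension at most $\delta^2(k-1)$, such that $\alpha U\subset U+t^nU$ for every coefficient $\alpha$ of $y^2$.
\end{lem}

\begin{proof}
In case (I), give the basis element $t^jX^i$, $i<\delta$, the weight $j+in/2$. By admissibility, multiplication by $X$ raises weights by at most $n/2$. Let $U$ be spanned by the basis elements of weight at most $\delta n$. A basis element of weight in $(\delta n,\delta n+n]$ has $j\geqslant n$, so it lies in $t^nU$.

In case (II), for $a\in\Z$ let $\cO_a$ consist of the elements of $\cO$ whose conjugates all have absolute value at most $|t|^a$. Put $\delta_a=\dim\cO_a/\cO_{a-1}$. Taking norms shows that $\cO_{-1}=0$. Multiplication by $t$ injects $\cO_a/\cO_{a-1}$ into $\cO_{a+1}/\cO_a$. Elements of $\cO_a$ which are independent modulo $\cO_{a-1}$ are independent over $A$, as one sees from the terms of top degree in a relation. So $\delta_a\leqslant\delta$. On the other hand, $\cO_a$ is spanned by $\cO_{a-1}+t\cO_{a-1}$ and $\delta_a-\delta_{a-1}$ further elements. By induction its $F$-span has dimension at most $\delta_a$. The monomials of degree less than $\delta$ in the coefficients of $y$ span the field, and they lie in $\cO_{(\delta-1)n}$. Hence $\delta_a=\delta$ for $a\geqslant(\delta-1)n$. For $U=\cO_{\delta n}$ we deduce that $\cO_{\delta n+n}=U+t^nU$. This suffices, since the coefficients of $y^2$ lie in $\cO_n$.

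In both cases $\dim U\leqslant\delta(\delta n+1)\leqslant\delta^2(k-1)$.
\end{proof}

\subsection{The level}
We use the following result.

\begin{thm}[Ha {\cite[Theorem 1.3]{Ha}}]\label{ThmHa}
Let $N\geqslant52$. For any $q$, there is a monic irreducible polynomial of degree $N$ over $\F_q$ with any $r\leqslant N/10$ of its non leading coefficients prescribed, unless the constant term is prescribed to be $0$.
\end{thm}

Let $\alpha_1,\dots,\alpha_e$ be a basis of $U$ with $\alpha_e=1$. Choose $\sigma\in\{k-1,k\}$ prime to $p$ and any $\alpha_0\in\F_q$, and put
\[ u_0=\alpha_0+x^\sigma+\sum_{i=1}^e\alpha_i\,x^{(i+1)\sigma}\,. \]
This polynomial is monic of degree $(e+1)\sigma\leqslant k^2\delta^2$. Let $\nu_0=n+\deg u_0$, and choose $L\in\{\nu_0+2,\nu_0+3\}$ prime to $p$. Then $L\leqslant2k^2\delta^2$. Given $s\geqslant1$, we take $\ell=\deg u_0+(s-1)L$ and define $\nu,d,N$ as in Section \ref{SecFamily}. Note that $\nu+2\leqslant sL$.

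\begin{prop}\label{PropPrime}
If $q\geqslant20sk^2\delta^2$, then $\nu+2\leqslant q/10$. There is a monic irreducible $g\in\F_q[x]$ of degree $N$, with $g(0)=(-1)^N$, such that \eqref{EqMain} holds in $\cO[x]$ for $u=x^{jL}u_0$ and all $0\leqslant j<s$.
\end{prop}

\begin{proof}
The inequality is clear. Write $(x-t)^nu_0=\sum_{i\leqslant\nu_0}R_ix^i$. Since $\sigma>n$, all the $\alpha_i$ and $(-t)^n\alpha_i$ appear among the $R_i$. So the $\F_q$-span of the $R_i$ contains $U+t^nU$. By Lemma \ref{LemU} it contains every coefficient of $y^2u_0$. Therefore
\[ y^2u_0=\sum_{i\leqslant\nu_0}R_i\,G_i\qquad\text{with }G_i\in\F_q[x]\,. \]
As $R_{\nu_0}=1$ and $y^2u_0$ is monic, we can take $G_{\nu_0}$ monic of degree $\deg(y^2u_0)$ and the other $G_i$ of smaller degree. Put $g_{i+jL}=x^{jL}G_i$ for $i\leqslant\nu_0$ and $j<s$, and put $g_i=0$ for the remaining $i\leqslant\nu$. This agrees with \eqref{EqShape}. By \eqref{EqLinear}, the required equations hold for every choice of the $g_i$ with $i>\nu$.

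We have prescribed $(\nu+1)d$ non leading coefficients of $g$, and the constant term is not one of them. Prescribing it as well gives at most $(\nu+2)d\leqslant qd/10\leqslant N/10$ conditions. Since $N\geqslant2q\geqslant160$, Theorem \ref{ThmHa} applies.
\end{proof}

\subsection{Proof of Theorem \ref{ThmSystem}}
Apply Proposition \ref{PropPrime} in case (II) with $s=1$. Then $(g,u_0,y)\in\cP(K)$. Proposition \ref{PropAll} and Lemma \ref{LemLevel} give the form, with $\fp=g$. \qed

\subsection{Proof of Theorem \ref{ThmMatrix}}
We are in case (I) and we take $s=\delta$. For a root $w\in K$ of $h$, let $u_{0,w}\in K[x]$ be the specialization of $u_0$ at $X=w$. Its derivative is nonzero because of the term $x^\sigma$. So $(x-w)u_{0,w}$ is separable for all but at most $\deg u_0$ values of $\alpha_0$. As $\delta\deg u_0<q$, we can choose $\alpha_0\in\F_q$ which works for all $w$. Let $g$ be given by Proposition \ref{PropPrime} and put $C=C^{har}(V_n\otimes V(g))$.

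Choose linearly independent monic polynomials $\pi_1,\dots,\pi_\delta\in K[x]$ of degree $\delta-1$ such that all the $(x-w)u_{0,w}\,\pi_j(x^L)$ are separable. A generic choice will do, since $p\nmid L$. Let $E=K[X]/(h)$. By linearity in $u$, each triple $(g,\,u_0\pi_j(x^L),\,x-X)$ is an $E$-point of $\cP$. By Hensel's lemma these points lift to $\widetilde\cP$, with a fixed ordering of the roots of $g$. Proposition \ref{PropFamily} gives
\[ \bb_1,\dots,\bb_\delta\in C\otimes_KE\,,\qquad \T_P\bb_j=P(X)\,\bb_j\,. \]
Let $E^\vee=\mathrm{Hom}_K(E,K)$, which is isomorphic to $E$ as a $K[X]$-module. The map
\[ (E^\vee)^\delta\longrightarrow C\,,\qquad (\phi_j)_j\longmapsto\sum_j(1\otimes\phi_j)(\bb_j) \]
turns multiplication by $P(X)$ into $\T_P$. Its kernel is stable under $X$, so if it is not zero it contains an eigenvector of $X$. Such an eigenvector has the form $\phi_j=c_j\,\mathrm{ev}_w$, where $\mathrm{ev}_w$ is evaluation at a root $w$ of $h$. Its image is the combination, with coefficients $c_j$, of the specializations of the $\bb_j$ at $X=w$. This is not zero by Lemma \ref{LemIndep}. So the map is injective.

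The module $K^\delta$, with $X$ acting as $M$, is a sum of at most $\delta$ cyclic modules killed by $h$. Hence it embeds in $E^\delta$, and so in $C$. Part 1 follows from Lemma \ref{LemLevel}, with $\fp=g$.

For part 2 apply this construction to $M\oplus(-M)$, which has size $2\delta$. If $q$ is odd, then $N\equiv d+\nu\equiv k\pmod2$, so $qN$ is even in all cases. By the second part of Lemma \ref{LemLevel}, whatever the sign, $\T_t$ acts by $M$ on a subquotient of $\bigoplus_mS^1_{k,m}(\G_0(g^2))$. Every subquotient of a finite dimensional $K[X]$-module is isomorphic to a submodule. \qed

\medskip
Corollary \ref{CorHT} follows from Proposition \ref{PropNec} and from Theorem \ref{ThmMatrix}, applied to the companion matrix of the minimal polynomial of $\lambda$ over $\F_p(t)$.

\section{Slopes, diagonalizability and open problems}\label{SecEnd}
We return to the groups $\G_0$ and to the Atkin operator. Let $t\nmid\fm$, let $\varphi\in S^1_{k,m}(\G_0(\fm))$ be nonzero with $\T_t\varphi=\lambda\varphi$, and put $\varphi_t(z)=t^{k-1}\varphi(tz)$. The two forms are independent, because they vanish to different orders at $\infty$. By \eqref{EqTU}, as in \cite[Section 3]{BV},
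\[ U_t\varphi=\lambda\varphi-\varphi_t\,,\qquad U_t\varphi_t=0\,. \]
So $\lambda$ is an eigenvalue of $U_t$ in level $t\fm$, and $U_t$ is not diagonalizable there if $\lambda=0$.

\begin{cor}\label{CorList}
Fix $p$ and $k\geqslant3$, with $k$ even if $p$ is odd. Fix also an integer $j\geqslant1$ and a rational number $\alpha\geqslant0$. For every sufficiently large power $q$ of $p$, each of the following happens for some prime $\fp\neq t$ and some type $m$.
\begin{itemize}
\item[{\bf 1.}] $\T_t$ has the eigenvalue $0$ on $S^1_{k,m}(\G_0(\fp^2))$, and $U_t$ is not diagonalizable on $S^1_{k,m}(\G_0(t\fp^2))$.
\item[{\bf 2.}] $\T_t$ has the inseparable eigenvalue $t^{1/p^j}$ on $S^1_{k,m}(\G_0(\fp^2))$.
\item[{\bf 3.}] $\T_t$ has a Jordan block of size at least $j$, with eigenvalue $1$, on $S^1_{k,m}(\G_0(\fp^2))$.
\item[{\bf 4.}] An oldform of level $t\fp^2$, coming from level $\fp^2$, has the $U_t$-eigenvalue $t^{(k-2)/2}$ of a newform.
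\item[{\bf 5.}] $U_t$ has the slope $\alpha$ on $S^1_{k,m}(\G_0(t\fp^2))$.
\end{itemize}
\end{cor}

\begin{proof}
The elements $0$, $t^{1/p^j}$, $1$ and $t^{(k-2)/2}$ are $k$-admissible. Part 2 of Theorem \ref{ThmMatrix}, applied to a companion matrix or to a Jordan block, gives the first four statements and the slope $0$. If $\alpha=a/b$ with $a,b\geqslant1$, take $h=X^r+X^b+t^a$ with $r>\max(2a,b)$. Its roots are $k$-admissible, and $b$ of them have $t$-adic valuation $a/b$.
\end{proof}

Thus no proof of diagonalizability, of injectivity or of multiplicity one can apply to all levels and all odd $q$, even in a single weight. We end with two problems which our method leaves open.
\begin{enumerate}
\item Which eigenvalues occur for a fixed $q$? The proof of Proposition \ref{PropPrime} places the coefficients of $(x-t)^{k-2}u$ in distinct residue classes of exponents modulo $q$, and this is what forces $q$ to grow with $k$ and $\delta$. We do not know whether Corollary \ref{CorHT} remains true with $q$ fixed.
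\item How small can the level be? Our primes have degree at least $2q$. It would be interesting to know the least degree of a level at which each phenomenon of Corollary \ref{CorList} appears.
\end{enumerate}

\end{document}
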